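\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Prescribed obstructions]{Line bundles with a prescribed obstruction to $k$-very ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite Gorenstein subscheme of a projective manifold of dimension at least two is realized, on a blow up at finitely many points, as the only obstruction to the $k$-very ampleness of a line bundle. It follows that $k$-spannedness implies $k$-very ampleness only on curves or for $k\le 2$. For every $k$ there is even an adjoint bundle on a rational surface which is $k$-spanned and not $3$-very ample.
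\end{abstract}

\maketitle

\section{Introduction.}

A line bundle $L$ on a projective manifold $X$ is called $k$-very ample if its sections separate every finite subscheme of length $k+1$. It is called $k$-spanned if they separate those which lie locally on a smooth curve. Both notions go back to the work of Beltrametti, Francia and Sommese on higher order versions of Reider's theorem for adjoint bundles, \cite{bfs}, \cite{bs1}, \cite{bs2}.

The second condition is the easier one to check, and it is natural to ask whether it implies the first. It does so on curves and for $k\le 2$. It does so for all $k$ for primitive polarizations of abelian surfaces of Picard number one, by Bauer and Szemberg \cite{basz}, and for nef and big line bundles on K3 and Enriques surfaces, by Knutsen \cite{k}. A third notion, $k$-jet ampleness, is known to be strictly stronger than $k$-very ampleness, \cite{bds}; see the introduction of \cite{a} for a comparison of the three. To our knowledge no $k$-spanned line bundle which is not $k$-very ample has been exhibited.

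In this paper the question is answered in the negative for all $k\ge 3$ and in every birational class of dimension at least two. More generally, the classes of finite schemes on which $k$-very ampleness can be tested are determined.

In Section 3 a given finite Gorenstein scheme $Z$ is placed on a singular curve, together with a line bundle which fails, in bounded length, exactly on the subschemes containing $Z$. Section 4 transfers this line bundle to a blow up of the ambient manifold and contains the main result, see Theorem \ref{main}. Section 5 treats adjoint bundles: an explicit plane curve gives ample line bundles $M$ on a rational surface, with $M^2$ as large as one wishes, such that $K_X+M$ is $k$-spanned and not $3$-very ample, see Theorem \ref{adjoint}. The consequences for curvilinear, locally complete intersection and smoothable schemes are drawn in Section 6.

The tools are classical. Separation on singular curves is studied by duality, as in \cite{cfhr}. Sections are lifted one infinitesimal neighbourhood at a time, as in Hirschowitz's method \cite{hi}. The device of blowing up many points on a curve with an assigned singularity is familiar from Miranda's examples, see \cite[Example 5.2.1]{l}.

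\section{Notation and preliminary results}

All schemes are defined over $\mathbb{C}$, and a projective manifold is a smooth irreducible projective variety. The following notation is used:

\begin{itemize}
\item $Y:$ a projective manifold of dimension $n\ge 2$;
\item $H:$ a very ample line bundle on $Y$, and also its restrictions;
\item $\cI_{\xi}:$ the ideal sheaf of a subscheme $\xi$, written $\cI_{\xi,C}$ when it is taken on a curve $C$;
\item $\fm_y:$ the ideal of a point $y$;
\item $\omega_C,\ p_a(C):$ the dualizing sheaf and the arithmetic genus of a curve $C$;
\item $K_X:$ the canonical bundle of a manifold $X$.
\end{itemize}

Line bundles are often written additively. The \textit{colength} of a subsheaf $\cF'\subseteq\cF$ is the length of $\cF/\cF'$. A finite scheme is \textit{curvilinear} if all its tangent spaces have dimension at most one.

A line bundle $L$ on $X$ \textit{separates} a finite subscheme $\xi$ if $H^0(X,L)\to H^0(\xi,L_{|\xi})$ is onto. In this case it separates every subscheme of $\xi$. Since reduced points can be added to $\xi$, a line bundle is $k$-very ample (respectively $k$-spanned) if and only if it separates all subschemes (respectively all curvilinear subschemes) of length \textit{at most} $k+1$.

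The next three Lemmas are standard. Proofs are included because the uniformity in the first two is essential later.

\begin{lemma}\label{serre}
Let $V$ be a projective variety and let $A$ be very ample on $V$.
\begin{itemize}
\item[i)] Given a coherent sheaf $\cF$ and an integer $t\ge 0$, there exists $d_0$ such that, for all $d\ge d_0$ and all $\cF'\subseteq\cF$ of colength at most $t$, the map $H^0(\cF(dA))\to H^0((\cF/\cF')(dA))$ is onto and $h^1(\cF'(dA))=0$.
\item[ii)] The bundle $dA$ is $k$-very ample for $d\ge k$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $d_1$ so that $\cF(dA)$ is globally generated and has $h^1=0$ for $d\ge d_1$. Put $Q=\cF/\cF'$ and trivialize $A$ near $\Supp(Q)$ by a global section $h$. Let $W_d\subseteq H^0(Q)$ be the image of $H^0(\cF(dA))$. For all $s\in H^0(A)$ we have $(s/h)W_d\subseteq W_{d+1}$, and in particular $W_d\subseteq W_{d+1}$. The functions $s/h$ generate the coordinate ring of $\{h\ne 0\}$. Hence, if $W_d=W_{d+1}$ for some $d\ge d_1$, then $W_d$ is a submodule containing a set of generators, so $W_d=H^0(Q)$. Thus $d_0=d_1+t$ works in i). For ii) use the same chain with $\cF=\cO_V$, starting from $W_0\neq 0$.
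\end{proof}

\begin{lemma}\label{serrecurve}
Let $C$ be an integral projective curve, let $\cG$ be a coherent sheaf on $C$ and let $t\ge 0$. There exists $\delta$ such that $h^1(\cG')=0$ whenever $N$ is a line bundle of degree at least $\delta$ and $\cG'\subseteq\cG\otimes N$ has colength at most $t$. In particular all line bundles of large degree on $C$ are globally generated.
\end{lemma}

\begin{proof}
Fix a very ample $A$, let $d_0$ be given by Lemma \ref{serre} for $\cG$, and put $\delta=d_0\deg(A)+p_a(C)$. Then $N-d_0A$ has a nonzero section. It gives a map $(\cG'\otimes N^{-1})(d_0A)\to\cG'$ whose cokernel has finite support, and which is therefore onto on $H^1$. The source has $h^1=0$.
\end{proof}

By Bertini's Theorem, a general section of a globally generated line bundle on $C$ vanishes on a reduced set of smooth points, disjoint from any given finite set. This will be used without further comment.

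For the following observation compare \cite[Lemma 2.3]{bubu}.

\begin{lemma}\label{gor}
If $L$ does not separate a finite scheme $\xi$, then $\xi$ contains a non empty Gorenstein subscheme which is not separated by $L$.
\end{lemma}

\begin{proof}
Trivialize $L$ on $\xi$ and put $B=H^0(\cO_\xi)$. Let $\varphi\ne 0$ be a linear form on $B$ which vanishes on the image of $H^0(L)$, and let $J$ be the largest ideal contained in $\ker(\varphi)$. The pairing $(u,v)\mapsto\varphi(uv)$ is non degenerate on $B/J$, so $B/J$ is Gorenstein. As $\varphi$ factors through $B/J$, the corresponding subscheme is not separated.
\end{proof}

\section{A construction on singular curves}

The line bundle built in this section is a twist of the dualizing sheaf of a complete intersection curve. The twist is supported on $Z$ and its size does not depend on the degree of the curve. It is controlled by the following Lemma.

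\begin{lemma}\label{constant}
Let $C$ be an integral projective Gorenstein curve and let $\cJ\subseteq\cO_C$ be the ideal of a finite subscheme which is separated by $\omega_C$. Then every rational function $g$ with $g\cJ\subseteq\cO_C$ is constant.
\end{lemma}

\begin{proof}
By assumption $H^1(\cJ\otimes\omega_C)\simeq H^1(\omega_C)\simeq\mathbb{C}$. By Serre duality $\Hom(\cJ,\cO_C)$ has dimension one, so it is spanned by the inclusion.
\end{proof}

\begin{proposition}\label{curve}
Let $Z\subset Y$ be a non empty finite Gorenstein subscheme and let $t\ge 0$. There exist an integral curve $C\subset Y$ containing $Z$ and a line bundle $\Lambda$ on $C$ such that:
\begin{itemize}
\item[a)] $h^1(C,\cI_{\eta,C}\otimes\Lambda)=0$ for every subscheme $\eta\subset C$ of length at most $t$ which does not contain $Z$;
\item[b)] $\Lambda$ does not separate $Z$.
\end{itemize}
\end{proposition}

\begin{proof}
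\textbf{Step 1:} local data. Let $z\in\Supp(Z)$, put $O=\cO_{Y,z}$ and let $I\subset O$ be the ideal of $Z$. Choose a regular sequence $f_1,\dots,f_{n-1},b$ in $I$, and write $f$ for $f_1,\dots,f_{n-1}$. The ring $O/(f,b)$ is Artinian and Gorenstein, so
\[
((f,b):I)/(f,b)\simeq\Hom_O(O/I,O/(f,b))
\]
is the dualizing module of $O/I$. As $Z$ is Gorenstein, this module is isomorphic to $O/I$. If $a\in O$ represents a generator, then
\begin{equation}\label{colon}
((f,b):a)=I.
\end{equation}
No minimal prime of $(f)$ contains $b$. After replacing $a$ by $a+cb$, with $c\in\mathbb{C}$ general, none contains $a$, and (\ref{colon}) still holds. So $O/(f,a)$ has finite length, possibly zero.

Make these choices at each point of $\Supp(Z)$, and let $\alpha$ be the sum of the lengths of the rings $O/(f,a)$. Fix $q$ such that $\fm_z^q\subseteq(f,a)\cap(f,b)$ for every $z$. By Nakayama's Lemma,
\begin{equation}\label{naka}
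f_i'\equiv f_i \bmod \fm_z^{q+1}\ \text{for all } i\quad\Longrightarrow\quad (f',a)=(f,a),\quad (f',b)=(f,b).
\end{equation}

\textbf{Step 2:} the curve. Let $\Sigma$ be the subscheme defined by $\prod_z\fm_z^{q+1}$, and trivialize $H$ near $\Sigma$. The local choices of $f_i$ define an element $\overline{f}_i\in H^0(\cO_\Sigma)$. By Lemma \ref{serre} we can take $e$ so large that $eH$ separates $\Sigma$, that $\cI_\Sigma((e-1)H)$ is globally generated, and that $K_Y+(n-1)eH$ separates all subschemes of length at most $t+\alpha$.

Let $V_i\subseteq H^0(eH)$ be the preimage of $\mathbb{C}\overline{f}_i$. It contains $H^0(\cI_\Sigma(eH))$, hence it embeds $U=Y\setminus\Supp(Z)$. Choose general elements $F_i\in V_i$, scaled so that $F_{i|\Sigma}=\overline{f}_i$, and let $C$ be their common zero scheme. By Bertini's Theorem $C\cap U$ is a smooth irreducible curve. Every component of $C$ has positive dimension and $Y\setminus U$ is finite, so $C$ is an irreducible complete intersection curve. It is Gorenstein and generically reduced, hence integral. By adjunction, $\omega_C$ separates all subschemes of $C$ of length at most $t+\alpha$.

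By (\ref{naka}) and (\ref{colon}), the curve $C$ contains $Z$, the functions $a$ and $b$ are nonzero in $\cO_{C,z}$, and
\begin{equation}\label{coloncurve}
(b\,\cO_{C,z}:a)=I\cO_{C,z},\qquad \sum_z\length(\cO_{C,z}/(a))=\alpha.
\end{equation}

\textbf{Step 3:} the line bundle. Let $\mathcal{A}\subseteq\mathcal{D}$ be the invertible fractional ideals which equal $\cO_C$ outside $\Supp(Z)$ and are generated at each $z$ by $a$ and by $a/b$ respectively. Put $\Lambda=\omega_C\otimes\mathcal{D}$. For any finite subscheme $\eta\subset C$, Serre duality gives
\begin{equation}\label{dual}
H^1(\cI_{\eta,C}\otimes\Lambda)^*\simeq\{g\in\mathbb{C}(C)\ |\ g\,\cI_{\eta,C}\mathcal{D}\subseteq\cO_C\}.
\end{equation}
The function $1$ belongs to the right hand side if and only if $a\,\cI_{\eta,C}\subseteq b\,\cO_C$ at every $z$. By (\ref{coloncurve}) this happens if and only if $\eta\supseteq Z$.

If $\length(\eta)\le t$, the ideal $\cI_{\eta,C}\mathcal{A}$ has colength at most $t+\alpha$. By Lemma \ref{constant} every $g$ in (\ref{dual}) is then constant, and a) follows. Taking $\eta=\emptyset$ we get $h^1(\Lambda)=0$, while (\ref{dual}) gives $h^1(\cI_{Z,C}\otimes\Lambda)\neq 0$. This proves b).
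\end{proof}

\section{Realization on a blow up}

We now blow up many points of $C$. Their position is used to recover $\Lambda$ as a restriction. Their number makes the conormal directions of $C$ so positive that no new obstruction appears.

\begin{proposition}\label{lift}
Let $C\subset Y$ be an integral curve, let $\Lambda\in\Pic(C)$ and let $k\ge 0$. There exist integers $m\ge\max\{k,1\}$ and $d$, and distinct smooth points $p_1,\dots,p_r$ of $C$, outside any given finite set, such that the ideal $\cJ=\fm_{p_1}^m\cdots\fm_{p_r}^m\subset\cO_Y$ has the following properties:
\begin{itemize}
\item[a)] $(\cJ\cO_C)(dH)\simeq\Lambda$;
\item[b)] for every $\cJ'\subseteq\cJ$ of colength at most $k+1$ in $\cJ$, the map
\[
H^1(Y,\cJ'(dH))\longrightarrow H^1(C,(\cJ'\cO_C)(dH))
\]
is injective.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $m\ge\max\{k,1\}$ prime to $H\cdot C$, and put $\cG_j=\cI_C^j/\cI_C^{j+1}$. Apply Lemma \ref{serre} to $\cI_C^m$, and Lemma \ref{serrecurve} to $\cO_C,\cG_1,\dots,\cG_{m-1}$, always with $t=k+1$. Let $d_0$ and $\delta$ be bounds which work for all these sheaves. They do not depend on the points, which have not been chosen yet.

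Choose $d\ge d_0$ such that
\[
r=\frac{d\,H\cdot C-\deg(\Lambda)}{m}
\]
is a positive integer with $r\ge\delta$ and $r+\deg(\Lambda)\ge\delta$. The generalized Jacobian $\Pic^0(C)$ is a connected commutative complex algebraic group, hence it is divisible. So there is a line bundle $N$ of degree $r$ with $mN\simeq dH-\Lambda$. It is globally generated. Let $R=p_1+\dots+p_r$ be the divisor of a general section of $N$. Then $\cJ\cO_C=\cO_C(-mR)$, which gives a).

For b), put $\cF_j=\cJ'\cap\cI_C^j$ for $1\le j\le m$. As $\cJ'/\cF_1=\cJ'\cO_C$, it suffices to prove that $h^1(\cF_1(dH))=0$. We prove $h^1(\cF_j(dH))=0$ by descending induction on $j$.

Since $\cI_C^m\subseteq\cJ$, the sheaf $\cF_m$ has colength at most $k+1$ in $\cI_C^m$. Hence $h^1(\cF_m(dH))=0$, because $d\ge d_0$.

Let $1\le j<m$. At a point $p_i$ choose formal coordinates $u,v_1,\dots,v_{n-1}$ in which $C$ is given by $v_1=\dots=v_{n-1}=0$. The ideal $\cJ\cap\cI_C^j$ is generated there by the monomials $u^sv^\beta$ with $|\beta|\ge j$ and $s+|\beta|\ge m$. Therefore the image of $\cJ\cap\cI_C^j$ in $\cG_j$ is $\cG_j(-(m-j)R)$. Now $\cF_j$ has colength at most $k+1$ in $\cJ\cap\cI_C^j$, and its image in $\cG_j$ is $\cF_j/\cF_{j+1}$. It follows that $(\cF_j/\cF_{j+1})(dH)$ is a subsheaf of colength at most $k+1$ of
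\[
\cG_j(dH-(m-j)R)\simeq\cG_j\otimes\Lambda(jR).
\]
As $\deg(\Lambda(jR))\ge\deg(\Lambda)+r\ge\delta$, this subsheaf has $h^1=0$, and the induction is complete.
\end{proof}

The two Propositions combine to give the main result.

\begin{theorem}\label{main}
Let $Y$ be a projective manifold of dimension $n\ge 2$, let $Z\subset Y$ be a non empty finite Gorenstein subscheme and let $k\ge 0$. There exist a blow up $\pi:X\to Y$ at finitely many distinct points outside $Z$, and a line bundle $L$ on $X$, with the following property:

a subscheme $\xi\subset X$ of length at most $k+1$ is separated by $L$ if and only if it does not contain $Z$.
\end{theorem}

\begin{proof}
Let $C$ and $\Lambda$ be given by Proposition \ref{curve} with $t=k+1$. Let $m$, $d$, the points $p_i\notin\Supp(Z)$ and the ideal $\cJ$ be given by Proposition \ref{lift}. Let $\pi$ be the blow up of the $p_i$, let $E$ be the sum of the exceptional divisors, and put
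\[
L=d\pi^*H-mE .
\]
Then $\pi_*\cO_X(-mE)=\cJ$ and $H^0(X,L)=H^0(Y,\cJ(dH))$. We identify $X$ and $Y$ near $Z$.

The restriction from $H^0(Y,\cJ(dH))$ to $Z$ factors through $H^0(C,\Lambda)$. By Proposition \ref{curve} b), $L$ does not separate $Z$. So it separates no scheme containing $Z$.

Conversely, let $\xi$ have length at most $k+1$ and assume $\xi\not\supseteq Z$. Note that $\xi$ is allowed to meet $E$. Choose $c$ such that $c\pi^*H-E$ is very ample. As $m\ge k$, Lemma \ref{serre} ii) shows that $m(c\pi^*H-E)$ separates $\xi$. Hence the map of sheaves $\cJ\to\pi_*(\cO_\xi(-mE))$ is onto. Its kernel $\cJ'$ has colength at most $k+1$ in $\cJ$, and we have an exact sequence
\begin{equation}\label{push}
0\to\cJ'(dH)\to\cJ(dH)\to\pi_*(L_{|\xi})\to 0 .
\end{equation}

The sheaf $\cJ'\cO_C$ has colength at most $k+1$ in the invertible sheaf $\cJ\cO_C$. So
\[
(\cJ'\cO_C)(dH)\simeq\cI_{\eta,C}\otimes\Lambda
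\]
for a subscheme $\eta\subset C$ of length at most $k+1$. Near $Z$ we have $\cJ=\cO_Y$ and $\cJ'=\cI_\xi$, so there $\eta=\xi\cap C$. In particular $\eta\not\supseteq Z$. Proposition \ref{curve} a) and Proposition \ref{lift} b) give $h^1(Y,\cJ'(dH))=0$. By (\ref{push}), $L$ separates $\xi$.
\end{proof}

\begin{remark}\label{unique}
The integer $k$ is independent of the length of $Z$. If $k+1=\length(Z)$, then $Z$ is the only point of the Hilbert scheme of subschemes of $X$ of length $k+1$ at which the evaluation map of $L$ is not onto.
\end{remark}

\section{Adjoint bundles on rational surfaces}

The construction of Section 4 makes the strict transform of $C$ very negative, and it gives no positivity for $L-K_X$. Since higher order embeddings were introduced for the study of adjoint bundles, we show that the two notions differ in that case too. Here the curve has self-intersection $-1$. Its infinitesimal neighbourhoods may contribute obstructions, but all of them contain $Z$.

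\begin{theorem}\label{adjoint}
Let $k\ge 3$ and let $Z\subset\mathbb{P}^2$ be the scheme of length $4$ defined by $x^2=y^2=0$. There exist a blow up $X$ of $\mathbb{P}^2$ at $(k+3)^2+1$ distinct points outside $Z$, and ample line bundles $M$ on $X$ with $M^2$ arbitrarily large, such that $K_X+M$ separates a subscheme of length at most $k+1$ if and only if the subscheme does not contain $Z$.

In particular $K_X+M$ is $k$-spanned and not $3$-very ample.
\end{theorem}

\begin{proof}
Let $H=\cO_{\mathbb{P}^2}(1)$, put $e=k+3$, and let $C$ be the curve
\[
(x^2+y^2)w^{e-2}+y^{e-1}w+x^e=0
\]
in the coordinates $(x:y:w)$. The line $w=0$ meets $C$ only at $p=(0:1:0)$, which is a smooth point of $C$. Hence $C$ is integral and $H_{|C}\simeq\cO_C(ep)$. Near $(0:0:1)$ the equation of $C$ and $x^2$ generate the ideal $(x^2,y^2)$. So $Z$ is an effective Cartier divisor of degree $4$ on $C$, supported at a node. By Lemma \ref{serre} ii), $\omega_C\simeq kH_{|C}$ is $k$-very ample.

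We claim that, for all $j\ge 0$ and all $\eta\subset C$ of length at most $k+1$ with $\eta\not\supseteq Z$,
\begin{equation}\label{layers}
h^1(C,\cI_{\eta,C}\otimes\omega_C(Z+jp))=0 .
\end{equation}
Indeed the dual space consists of the rational functions $g$ with $g\,\cI_{\eta,C}\subseteq\cO_C(-Z-jp)$. Such a $g$ is constant by Lemma \ref{constant}, and a nonzero constant would force $\eta\supseteq Z$. In particular $h^1(\omega_C(Z))=0$. As $h^1(\omega_C)=1$, the bundle $\omega_C(Z)$ does not separate $Z$.

The bundle $\cO_C(2H-Z)$ is generated by the sections coming from $x^2$ and $y^2$. The bundle $\cO_C((e-2)H+Z)\simeq\omega_C(H+Z)$ is globally generated too. In fact, for any point $q$, a nonzero map $\cI_{q,C}(H+Z)\to\cO_C$ would be injective, which is excluded by comparing Euler characteristics. Let $R_1$ and $R_2$ be the divisors of general sections of these two bundles. Then $R=R_1+R_2+p$ consists of $e^2+1$ distinct smooth points, and $\cO_C(R)\simeq\cO_C(eH+p)$.

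Let $\pi:X\to\mathbb{P}^2$ be the blow up of $R$. Let $E$ be the whole exceptional divisor and let $E_1$ be its part over $R_1$. Denote again by $C$ the strict transform, which is isomorphic to the plane curve. Put $B=2\pi^*H-E_1$, and choose $c$ such that $A=c\pi^*H-E$ is very ample. Then
\[
\cO_X(C)_{|C}\simeq\cO_C(-p),\qquad B_{|C}\simeq\cO_C(Z),\qquad A_{|C}\simeq\cO_C(\lambda p),
\]
where $\lambda=(c-e)e-1=A\cdot C>0$. For $t\gg 0$ define
\[
M_0=B+C+tA,\qquad M=M_0+t\lambda C,\qquad L=K_X+M .
\]
The bundle $M_0$ is ample and $M\cdot C=3$. Hence $M$ has positive degree on every curve, and $M^2=M\cdot M_0+3t\lambda>3t\lambda$. By the Nakai--Moishezon criterion $M$ is ample. By adjunction
\begin{equation}\label{restr}
(L-jC)_{|C}\simeq\omega_C(Z+jp)\qquad\text{for all } j .
\end{equation}
The case $j=0$ shows that $L$ does not separate $Z$.

Now let $\xi\subset X$ have length at most $k+1$, with $\xi\not\supseteq Z$. Let $\xi_j\subseteq\xi$ be the subscheme defined by $(\cI_\xi:\cI_C^j)$. For $j\ge 0$ consider the residual sequence
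\[
0\to\cI_{\xi_{j+1}}(L-(j+1)C)\to\cI_{\xi_j}(L-jC)\to\cI_{\xi_j\cap C,C}\otimes(L-jC)_{|C}\to 0 .
\]
No $\xi_j\cap C$ contains $Z$, so the last term has $h^1=0$ by (\ref{restr}) and (\ref{layers}). For $j=t\lambda$ we have $L-jC=K_X+B+C+tA$. By Lemma \ref{serre}, $h^1(\cI_{\xi_{t\lambda}}(L-t\lambda C))=0$ as soon as $t$ exceeds a bound independent of $\xi$. Descending induction on $j$ gives $h^1(\cI_\xi(L))=0$, so $L$ separates $\xi$.

The last assertion holds because $Z$ has length $4$ and a two dimensional tangent space, so that no curvilinear scheme contains it.
\end{proof}

\begin{remark}
For $M^2\ge 17$, the criterion of Beltrametti and Sommese \cite{bs2} attaches to the failure of $3$-very ampleness an effective divisor $D$ with $M\cdot D-4\le D^2<\frac12 M\cdot D<4$. These inequalities are satisfied by $D=C$, as $M\cdot C=3$ and $C^2=-1$. On a smooth curve the offending scheme would be curvilinear. Here it is a Cartier divisor concentrated at a node, and it does not move in its linear system.
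\end{remark}

\section{Sufficient and insufficient classes of schemes}

We first settle the comparison raised in the Introduction.

\begin{corollary}\label{spanned}
Let $n\ge 1$ and $k\ge 0$. Every $k$-spanned line bundle on every projective manifold of dimension $n$ is $k$-very ample if and only if $n=1$ or $k\le 2$.

If $n\ge 2$ and $k\ge 3$, every projective manifold of dimension $n$ has a blow up at finitely many points which carries a line bundle that is $k$-spanned and not $3$-very ample.
\end{corollary}

\begin{proof}
On a smooth curve all finite subschemes are curvilinear. The only non curvilinear scheme of length at most $3$ is the spectrum of $\mathbb{C}[x,y]/(x,y)^2$, which is not Gorenstein. So Lemma \ref{gor} gives the case $k\le 2$. In the remaining cases apply Theorem \ref{main} to the scheme $Z$ given in local coordinates by $(x_1^2,x_2^2,x_3,\dots,x_n)$.
\end{proof}

Curvilinear schemes can be replaced by any other class.

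\begin{definition}
Let $\mathcal{T}$ be a class of finite schemes of length $k+1$, closed under isomorphism. We call $\mathcal{T}$ a test class in dimension $n$ if, on every projective manifold of dimension $n$, any line bundle which separates all subschemes belonging to $\mathcal{T}$ is $k$-very ample.
\end{definition}

\begin{corollary}\label{test}
Let $n\ge 2$. Then $\mathcal{T}$ is a test class in dimension $n$ if and only if it contains every Gorenstein scheme of length $k+1$ whose tangent spaces have dimension at most $n$.
\end{corollary}

\begin{proof}
If $L$ is not $k$-very ample, Lemma \ref{gor} gives a Gorenstein subscheme of length at most $k+1$ which is not separated. By adding reduced points we get one of length exactly $k+1$. So the condition is sufficient. Conversely, let $Z\notin\mathcal{T}$ be a Gorenstein scheme as in the statement. It embeds in $\mathbb{P}^n$. By Theorem \ref{main} and Remark \ref{unique}, there is a line bundle on a blow up of $\mathbb{P}^n$ which separates every subscheme of length $k+1$ except $Z$.
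\end{proof}

\begin{corollary}\label{others}
\begin{itemize}
\item[i)] In every dimension $n\ge 3$ there is a line bundle which separates all locally complete intersection subschemes of length $5$ and is not $4$-very ample.
\item[ii)] In every dimension $n\ge 6$ there is a line bundle which separates all smoothable subschemes of length $14$ and is not $13$-very ample. For $k\le 12$ the smoothable schemes of length $k+1$ form a test class in all dimensions.
\end{itemize}
\end{corollary}

\begin{proof}
The ideal $(xy,xz,yz,x^2-y^2,x^2-z^2)$ defines a Gorenstein subscheme of $\mathbb{A}^3$ of length $5$ which is not a complete intersection. By \cite{cjn}, all Gorenstein schemes of length at most $13$ are smoothable. There are non smoothable Gorenstein subschemes of $\mathbb{A}^6$ of length $14$, with local Hilbert function $(1,6,6,1)$; they go back to Iarrobino and Emsalem \cite{ie}, see also \cite{cjn}. Now apply Corollary \ref{test}.
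\end{proof}

\begin{thebibliography}{C-F-H-R}

\bibitem[A]{a} D. Agostini: ``Asymptotic syzygies and higher order embeddings'', arXiv:1706.03508.

\bibitem[B-D-S]{bds} Th. Bauer, S. Di Rocco, T. Szemberg: ``Generation of jets on K3 surfaces'' \textit{J. Pure Appl. Algebra} \textbf{146} (2000) p.17--27.

\bibitem[Ba-Sz]{basz} Th. Bauer, T. Szemberg: ``Primitive higher order embeddings of abelian surfaces'' \textit{Trans. Amer. Math. Soc.} \textbf{349} (1997) p.1675--1683.

\bibitem[B-F-S]{bfs} M. Beltrametti, P. Francia, A. J. Sommese: ``On Reider's method and higher order embeddings'' \textit{Duke Math. J.} \textbf{58} (1989) p.425--439.

\bibitem[B-S-1]{bs1} M. Beltrametti, A. J. Sommese: ``On $k$-spannedness for projective surfaces''. Algebraic Geometry (L'Aquila, 1988), \textit{Lecture Notes in Math.} \textbf{1417}, Springer, p.24--51.

\bibitem[B-S-2]{bs2} M. Beltrametti, A. J. Sommese: ``Zero cycles and $k$-th order embeddings of smooth projective surfaces''. Problems in the theory of surfaces and their classification (Cortona, 1988), \textit{Sympos. Math.} \textbf{32}, Academic Press (1991) p.33--48.

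\bibitem[Bu-Bu]{bubu} W. Buczy\'nska, J. Buczy\'nski: ``Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes'' \textit{J. Algebraic Geom.} \textbf{23} (2014) p.63--90.

\bibitem[C-J-N]{cjn} G. Casnati, J. Jelisiejew, R. Notari: ``Irreducibility of the Gorenstein loci of Hilbert schemes via ray families'' \textit{Algebra Number Theory} \textbf{9} (2015) p.1525--1570.

\bibitem[C-F-H-R]{cfhr} F. Catanese, M. Franciosi, K. Hulek, M. Reid: ``Embeddings of curves and surfaces'' \textit{Nagoya Math. J.} \textbf{154} (1999) p.185--220.

\bibitem[H]{hi} A. Hirschowitz: ``La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables'' \textit{Manuscripta Math.} \textbf{50} (1985) p.337--388.

\bibitem[I-E]{ie} A. Iarrobino, J. Emsalem: ``Some zero-dimensional generic singularities; finite algebras having small tangent space'' \textit{Compositio Math.} \textbf{36} (1978) p.145--188.

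\bibitem[K]{k} A. L. Knutsen: ``On $k$th-order embeddings of K3 surfaces and Enriques surfaces'' \textit{Manuscripta Math.} \textbf{104} (2001) p.211--237.

\bibitem[L]{l} R. Lazarsfeld: ``Positivity in Algebraic Geometry I'' Springer, 2004.

\end{thebibliography}
\end{document}
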